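# Weighted makespan with restarts: the optimal ratio for equal-length jobs is 5/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive over time at a single machine. A running job may be interrupted, but must then be restarted from scratch. The objective is the maximum weighted completion time. For equal-length jobs we prove that the optimal deterministic competitive ratio is exactly $5/4$. It was previously known to lie between $1.238$ and $1.274$. For arbitrary lengths we improve the upper bound from $2$ to $1.7549$, and the lower bound from $1.4655$ to the golden ratio.

## 1. Introduction

Job $j$ has a release time $r_j\ge0$, a length $p_j>0$ and a weight $w_j>0$, and it becomes known at time $r_j$. The algorithm may interrupt the running job, losing the work done on it. This is the restart model of Shmoys, Wein and Williamson [6]. The cost of a schedule is $\max_j w_jC_j$, where $C_j$ is the completion time of $j$. An algorithm is $R$-competitive if its cost is at most $R\cdot\mathrm{OPT}$ on every instance. All algorithms here are deterministic.

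**Previous results.** Without restarts, the optimal ratio is $2$: the lower bound is due to Li [4] and the upper bound to Chai et al. [2]. For equal lengths it is $\varphi=(1+\sqrt5)/2$ [4]. If one restart is allowed in total, the two optimal ratios are $2$ and about $1.4656$ (Liang et al. [5]).

Unrestricted restarts were studied by Amouzandeh, Jansen, Pirotton, van Stee and Wambsganz [1]. To our knowledge, the table lists the best previous bounds for this model.

| Lengths | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| equal | 1.238055 [1] | 1.273986 [1] | exactly $5/4$ |
| arbitrary | 1.46557 [1] | 2 [2] | between $1.6180$ and $1.7549$ |

**Theorem 1.** For equal-length jobs there is a $5/4$-competitive algorithm, and no algorithm has a smaller competitive ratio.

**Theorem 2.** For arbitrary lengths there is an $R$-competitive algorithm, where $R=1.75487\ldots$ is the real root of $R(R-1)^2=1$. No algorithm has competitive ratio smaller than $\varphi$.

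Theorem 1 closes the gap left open in [1]. Theorem 2 shows that restarts help for arbitrary lengths, although the exact ratio there remains open.

From [1] we take the heaviest-first framework, the cutoff function $q$ of Section 3, and the idea of iterating $q$ along a chain of interruptions. Our $5/4$ lower bound extends their construction by one round. The main new ingredient is the interruption rule, which computes the optimum of hypothetical instances containing several copies of the new job.

**Conventions.** An *attempt* is one uninterrupted run of a job. It is *successful* if it completes the job, and *fresh* if it starts at the job's release time. A job is *pending* if it is released and not completed.

Heavier jobs have higher *priority*. Ties are broken by earlier release, then by index. Both of our algorithms start the highest-priority pending job whenever the machine is free, including just after an interruption. Completions and releases at time $t$ are registered before any decision at time $t$.

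We fix an optimal schedule $\sigma^*$ without interruptions and put $d_j=\mathrm{OPT}/w_j$. Then $\sigma^*$ completes every job of weight at least $w_j$ by time $d_j$. Equal lengths are scaled to $1$.

## 2. Equal lengths: the lower bound

Suppose an algorithm has cost less than $\frac54\mathrm{OPT}$ on every instance. Write jobs as (release time, weight). Release $J_1=(0,3)$ and $J_2=(\frac12,4)$, and observe the algorithm during $[0,1)$.

**Case 1: no attempt started before time $\frac12$ lasts until time $1$.** Release $J_3=(1,6)$ and $J_4=(1,3)$. The order $J_1,J_3,J_2,J_4$ costs $12$, so the algorithm pays less than $15$ and $C_3<\frac52$.

No job completes before time $\frac32$, so $J_3$ is the first job completed. Hence all four successful attempts start at time $1$ or later. The cost is at least $3\cdot5=15$, a contradiction.

**Case 2: such an attempt exists.** It is an attempt of $J_1$, and $J_2$ cannot start before time $1$. Release $J_3=(\frac75,\frac{17}3)$. The order $J_1,J_3,J_2$ costs $\frac{68}5$, so the algorithm pays less than $17$ and $C_3<3$. Thus an attempt of $J_3$ starts before time $2$, when $J_2$ is still unfinished, and lasts until at least time $2.4$.

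Now add $J_4=(2.5,\,4.1)$. The algorithm behaves identically before time $2.5$, so the successful attempt of $J_2$ starts at time $2.4$ or later.

- If $J_2$ completes before $J_4$, the cost is at least $4.1\cdot4.4>18$.
- Otherwise the cost is at least $4\cdot4.5=18$.

The order $J_2,J_3,J_4,J_1$ costs $\max\{6,\frac{85}6,14.35,13.5\}=14.35$. Since $\frac54\cdot14.35<18$, this is a contradiction. ∎

## 3. Equal lengths: the algorithm

Define
$$q(s)=\max\Big\{s,\frac{4s+3}5\Big\},\qquad c(s)=\max\Big\{\frac{3s+3}5,\frac{4s+2}5\Big\}.$$
Both functions are increasing, while $q(s)-s$ and $c(s)-s$ are nonincreasing. Also $c\le q$. The iterates of $q$ satisfy $q^i(s)=3-(3-s)0.8^i$ for $s\le3$.

For integers $k\ge1$ put $F_k(s)=q^{k-1}(s+1)+k$. Then
$$F_k(s)=N+W,\qquad\text{where } N=s+k+1,\quad W=\max\{0,2-s\}\,(1-0.8^{k-1}).$$
This quantity will bound the time by which $k$ further jobs are finished if an attempt started at $s$ is allowed to continue.

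For a job $y$, let $I_k(y)$ be the instance consisting of all jobs released strictly before $r_y$, together with $k$ copies of $y$. Let $V_k(y)$ be its optimal cost.

> **Interruption rule.** Suppose $x$ has been running since time $s$, and $y$ is the highest-priority job released at time $u\in(s,s+1)$. Then $y$ interrupts $x$ exactly when $w_y>w_x$ and some integer $k\ge1$ satisfies both
> $$w_yF_k(s)>\tfrac54V_k(y)\qquad\text{and}\qquad \big(k=1\ \text{ or }\ u<c(s)\big).$$

We call $k$ a *witness*, and we fix one witness for each interruption. Write $\omega=u-s$ for the work lost. Since $V_k(y)\ge w_y(u+k)$, a witness satisfies
$$\tfrac54(u+k)<F_k(s),\qquad\text{equivalently}\qquad \omega<1+0.8W-0.2N. \tag{1}$$
As $W\le2$, this gives $N<13$, so only $k\le11$ need be tested. Each $V_k(y)$ has the form $w_j(r_i+\ell)$, with $\ell$ an integer at most the number of jobs in $I_k(y)$. It can therefore be computed using the polynomial-time feasibility test for unit jobs with release times and deadlines [3].

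**Lemma 3.** Let $w\le w_y$. Suppose an instance contains all jobs released before $r_y$, and $k$ jobs of weight at least $w$ released at or after $r_y$. Then its optimal cost is at least $(w/w_y)V_k(y)$.

*Proof.* In an optimal schedule, replace these $k$ jobs by copies of $y$ and delete all other jobs released at or after $r_y$. The result is a schedule for $I_k(y)$, and the cost grows by a factor of at most $w_y/w$. ∎

**Lemma 4.** Every interruption satisfies $u<q(s)<3$. If its witness is at least $2$, then $u<2$. The interrupting job $y$ starts at time $u$. Consequently, every attempt that does not start at a completion time is fresh.

*Proof.* For $k=1$, (1) gives $s<u<(4s+3)/5$, so $s<3$. For $k\ge2$, the inequality $s<u<c(s)$ forces $s<2$ and hence $c(s)<2$.

Suppose a job pending at time $u$ has higher priority than $y$. It was released at some time $u'\in(s,u)$. Let $y'$ be the highest-priority job released at $u'$. Lemma 3, applied to $y'$ and the instance $I_k(y)$, gives $V_k(y)/w_y\ge V_k(y')/w_{y'}$. So $y'$ would already have interrupted $x$, a contradiction. ∎

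The next lemma shows that an interruption requires a gain in weight.

**Lemma 5.** For an interruption of $x$ by $y$ with witness $k$, put
$$\gamma=\frac54\cdot\frac{u+k+1}{F_k(s)}=\frac54\cdot\frac{N+\omega}{N+W}.$$
Let $\sigma$ be an optimal schedule for $I_k(y)$.

- **(a)** If $\sigma$ runs a job $j$ after all copies of $y$, then $w_y>\gamma w_j$. If the interrupted attempt is fresh, then $\sigma$ runs $x$ after all copies.
- **(b)** We have $\gamma\ge\frac{25}{24}(1+\frac{\omega}{13})$. If $s\ge1$, then $\gamma\ge\frac{25}{22}$.
- **(c)** We have $\gamma\ge1+u-\max\{s,1\}$.

*Proof.* The inequality $1-0.8^{k-1}\le(k+1)/10$ is trivial for $k\ge9$ and is checked directly for $k\le8$. Hence $W\le N/5$ always, and $W\le(k+1)/10\le N/10$ if $s\ge1$. Together with $N<13$, this proves (b).

The first part of (a) follows from $w_j(u+k+1)\le V_k(y)<\frac45w_yF_k(s)$. If $r_x=s$ and $x$ precedes the last copy, then $V_k(y)\ge w_yN$. This is impossible for a witness, because $F_k(s)\le1.2N$.

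For (c) we may assume $u>1$. We use only (1) and the condition "$k=1$ or $u<c(s)$". If $s<1$, replacing $s$ by $1$ preserves these conditions and decreases $\gamma$. So assume $s\ge1$. We must show $\gamma\ge1+\omega$, which is equivalent to
$$\omega\,(N+W-\tfrac54)\le \tfrac N4-W. \tag{2}$$

For $k=1$ we have $W=0$ and $\omega<1-N/5$. Then (2) follows from
$$\tfrac N4-(1-\tfrac N5)(N-\tfrac54)=\tfrac15(N-\tfrac52)^2\ge0.$$

For $k\ge2$ we have $\omega<c(s)-s\le0.2$, $N\ge k+2$ and $W\le1-0.8^{k-1}$. Since $\omega<\frac14$, it suffices to check (2) at these extreme values of $N$ and $W$. For $k=2,3,4$ it reads
$$2.95\,\omega\le0.8,\qquad 4.11\,\omega\le0.89,\qquad 5.238\,\omega\le1.012.$$
The first two follow from $\omega<0.2$. The third holds because (1) gives $\omega<0.1904$ when $k=4$. For $k\ge5$, (1) gives $\omega<0.68-0.12k\le0.08$, so $\gamma\ge\frac{25}{22}>1+\omega$. ∎

## 4. Equal lengths: the analysis

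Suppose some job $z$ completes at time $C>\frac54d$, where $d=d_z$. We derive a contradiction.

### 4.1 The critical period

Call a job *heavy* if its priority is at least that of $z$. Let $a$ be the smallest time such that a heavy job is pending at every moment of $[a,C)$. Let $H$ be the set of heavy jobs completed in $(a,C]$, and put $n=|H|$. All jobs of $H$ are released at or after $a$, and one is released at $a$. Thus
$$\sigma^*\text{ runs all of }H\text{ within }[a,d],\quad\text{and so}\quad d\ge a+n. \tag{3}$$

Let $t_0$ be the first time at or after $a$ at which an attempt starts, and let $y_0$ be its job. During $[t_0,C)$ the machine is busy and runs only jobs of $H$.

Let there be $m$ interruptions in $(t_0,C)$. The $i$-th occurs at time $u_i$, is caused by $y_i$, and ends an attempt started at $s_i$. Put $\omega_i=u_i-s_i$, and let $\gamma_i$ be its value of $\gamma$. The jobs $y_0,\dots,y_m$ are distinct members of $H$, so $m\le n-1$.

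Define the *loss*
$$L_i=t_0-a+\omega_1+\dots+\omega_i,$$
and let $e_i$ be the number of completions in $(t_0,s_i]$. Then
$$C=a+n+L_m,\qquad s_i=a+L_{i-1}+e_i. \tag{4}$$
Since $\omega_i<q(s_i)-s_i$ and $q(s)-s$ is nonincreasing,
$$a+L_i<q(a+L_{i-1})\qquad\text{and}\qquad L_i<q(L_{i-1}). \tag{5}$$

**Lemma 6.** If $t_0>a$, then $n\ge2$ and $L_i\le(a+i+2)/4$ for $0\le i\le m$.

*Proof.* At time $a$, a job that is not heavy has been running since some time $s_0<a$. We have $t_0\le s_0+1$, so (5) gives $a+L_i\le q^i(s_0+1)$. In particular, $C\le F_n(s_0)$.

Let $h$ be the highest-priority job released at $a$. It is heavy, and by our tie-breaking it is strictly heavier than the running job. Lemma 3, applied to the jobs of $H$, gives $V_n(h)\le w_hd$. Therefore
$$w_hF_n(s_0)\ge w_hC>\tfrac54V_n(h).$$
But $h$ caused no interruption, so $n\ge2$ and $a\ge c(s_0)$.

It remains to prove $q^i(s_0+1)\le\frac54c(s_0)+\frac{i+2}4$. For $s_0\ge1$, the left side is at most $s_0+1+\frac i5$ and the right side equals $s_0+1+\frac i4$.

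On $[0,1]$ both sides are affine in $s_0$, so only $s_0=0$ is left. There the claim is $q^i(1)\le(i+5)/4$. The values for $i=0,1,2,3$ are $1,\ 1.4,\ 1.72,\ 1.976$, and all later increments are below $\frac14$. ∎

If $t_0=a$ and $n=1$, then $C=a+1\le d$. So $n\ge2$ in all cases.

**A normalization.** Suppose $m=n-1$. Then $H=\{y_0,\dots,y_m\}$. Each $y_i$ with $i\ge1$ is strictly heavier than a heavy job, so $z=y_0$. The attempt of $z$ started at $t_0$ is interrupted at $u_1$.

If $z$ is the last job of $H$ in $\sigma^*$, then $\sigma^*$ runs all of $H$ within $[u_1,d]$. In that case we reset $a$ and $t_0$ to $u_1$, keep $H$, and renumber so that the old $y_1$ becomes $y_0$. Then $m=n-2$, and (3)–(5) still hold. We may therefore assume:

- If $m=n-1$, no reset took place, and the last job of $H$ in $\sigma^*$ is some $y_i$ with $i\ge1$.
- If $t_0=a$, the attempt started at $t_0$ is fresh.

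We now distinguish two cases using the thresholds
$$\theta_0=0,\qquad\theta_1=0.6,\qquad\theta_2=0.96,\qquad\theta_i=(i+2)/4\quad(i\ge3).$$

### 4.2 Small losses

Assume that $t_0>a$, or that $L_i\le\theta_i$ for all $i\le\min\{m,n-2\}$. By Lemma 6, in either case
$$L_i\le(a+i+2)/4\qquad\text{for }0\le i\le\min\{m,n-2\}. \tag{6}$$
If $m\le n-2$, then $C\le\frac54(a+n)\le\frac54d$, a contradiction. So $m=n-1$.

We claim that $w_{y_i}>\gamma_iw_z$ for every $i\ge1$. Let $k$ be the witness. By Lemma 5(a), it suffices to show that an optimal schedule for $I_k(y_i)$ runs one of $y_0,\dots,y_{i-1}$ after all copies. If $s_i<1$, this holds because the interrupted attempt is fresh.

Let $s_i\ge1$, and suppose it fails. Then $V_k(y_i)\ge w_{y_i}(a+i+k)$. Only $i$ jobs of $H$ are released before $u_i$, and one of them is running, so $e_i\le i-1$. Also $W\le(k-1)/4$. By (4) and (6),
$$F_k(s_i)\le a+i+k+L_{i-1}+\tfrac{k-1}4\le\tfrac54(a+i+k).$$
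So $k$ is not a witness. This contradiction proves the claim.

Let $y_i$ be the last job of $H$ in $\sigma^*$. Then $d\ge(w_{y_i}/w_z)(a+n)$.

*Suppose $t_0>a$.* The job released at $a$ must be $y_0$. Its attempt at $t_0$ is not fresh, so $s_i\ge t_0\ge1$. Lemma 5(b) gives $d\ge\frac{25}{22}(a+n)>a+n+\frac15$. Lemma 6 gives $C\le\frac54(a+n)+\frac14<\frac54d$, a contradiction.

*Suppose $t_0=a$.* Put $\omega=\omega_1<0.6$. If $s_i\ge1$, then
$$w_{y_i}/w_z>\tfrac{25}{22}>\tfrac{25}{24}(1+\tfrac\omega{13}).$$
If $s_i<1$, nothing has completed before $u_i$, so $w_{y_i}\ge w_{y_1}>\gamma_1w_z$. In both cases $d\ge\frac{25}{24}(1+\frac\omega{13})(a+n)$, and hence
$$\tfrac54d-(a+n)\ge n(0.3+0.1\omega).$$
By (4), we reach a contradiction once we show $L_m\le n(0.3+0.1\omega)$. From (5) we have $L_m\le q^{n-2}(\omega)$.

- For $n=2$, we have $\omega<0.6$.
- For $n=3$, we have $q(\omega)=0.6+0.8\omega\le0.9+0.3\omega$.
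- For $n=4$ and $\omega\le\frac12$, we have $q^2(\omega)=1.08+0.64\omega\le1.2+0.4\omega$. For $\omega>\frac12$, use instead $L_3<q(\theta_2)=1.368<1.4$.
- For $n=5$, we have $q^3(\omega)=1.464+0.512\omega\le1.5+0.5\omega$.
- Larger $n$ follow by induction, since $q(t)\le t+0.3$ for $t\ge1.5$.

### 4.3 Large losses

In the remaining case $t_0=a$, and there is a first index $i\le\min\{m,n-2\}$ with $L_i>\theta_i$. Since $L_1<0.6$, we have $i\ge2$. Thus $d\ge n\ge4$, and $C>d+1$.

**The $i$-th interruption has witness $1$, and $e_i=0$.** If the witness were at least $2$, then
$$\omega_i<c(s_i)-s_i\le c(L_{i-1})-L_{i-1}.$$
If $e_i\ge1$, then
$$\omega_i<(3-s_i)/5\le(2-L_{i-1})/5\le c(L_{i-1})-L_{i-1}.$$
Either way $L_i<c(\theta_{i-1})\le\theta_i$, contrary to the choice of $i$.

**The position of $y_m$ in $\sigma^*$.** Let $j$ be the number of jobs of $H$ that $\sigma^*$ starts before $u_m$. The job $y_m$ is not among them. We have $d\ge u_m+n-j$ and $C=u_m+n-e_m$. Since $C>d+1$, integrality gives $j\ge e_m+2$.

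By (3), the last of these $j$ jobs starts no earlier than $a+j-1$, and $y_m$ runs after it. Writing $\rho_\ell=w_{y_\ell}/w_z$, we obtain
$$u_m>a+e_m+1,\qquad d\ge\rho_m(a+e_m+3). \tag{7}$$
Since $u_m<3$, we have $e_m\in\{0,1\}$.

**Case $e_m=0$.** All interrupted attempts are fresh, and $y_\ell$ interrupts $y_{\ell-1}$. We prove by induction that
$$(a+3)\rho_\ell\ge4\max\{L_\ell,1\}\qquad\text{for }i\le\ell\le m. \tag{8}$$

For the base case, $\omega_i>\theta_i-\theta_{i-1}\ge\frac14$ gives $s_i<\frac74$, so $q(s_i)<2$. Also $\theta_i<L_i<q(\theta_{i-1})$, which forces $i\le5$.

Since the witness is $1$, an optimal schedule for $I_1(y_i)$ starts $y_i$ before $q(s_i)<2$. So at most one job precedes $y_i$, and at least $i-1$ of $y_0,\dots,y_{i-1}$ follow it. Hence $V_1(y_i)\ge w_z(u_i+i)$.

Put $X=L_i+i<7$ and $Y=\theta_{i-1}+2\ge2.6$. The interruption rule gives
$$(a+3)\rho_i>\frac54\cdot\frac{(a+3)(a+X)}{a+Y}\ge\frac{15X}{4Y},$$
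where the last step uses $Y(X+3)\ge3X$. It remains to check
$$15(L_i+i)\ge16\,Y\max\{L_i,1\}.$$
If $L_i<1$, then $i=2$, and this follows from $15\cdot2.96>16\cdot2.6$. If $L_i\ge1$, it suffices to check the upper endpoint $L=q(\theta_{i-1})$, because $(L+i)/L$ is decreasing:

| $i$ | $Y$ | $L$ | $15(L+i)$ | $16YL$ |
|---|---|---|---|---|
| 2 | 2.6 | 1.08 | 46.2 | 44.928 |
| 3 | 2.96 | 1.368 | 65.52 | 64.78848 |
| 4 | 3.25 | 1.6 | 84 | 83.2 |
| 5 | 3.5 | 1.8 | 102 | 100.8 |

For the induction step, recall that $s_\ell=a+L_{\ell-1}$ and $u_\ell=a+L_\ell$. Lemma 5 gives
$$\frac{\rho_\ell}{\rho_{\ell-1}}>\gamma_\ell\ge1+\max\{u_\ell,1\}-\max\{s_\ell,1\}\ge1+\max\{L_\ell,1\}-\max\{L_{\ell-1},1\}.$$
The right side is at least $\max\{L_\ell,1\}/\max\{L_{\ell-1},1\}$. This proves (8).

By (7) and (8), $d\ge4L_m$. Thus $C=a+n+L_m\le\frac54d$, a contradiction.

**Case $e_m=1$.** Here $m>i$, so $m\ge3$. By (7), $a+2<u_m<3$. So $a<1$, and the last interruption has witness $1$ by Lemma 4.

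An optimal schedule for $I_1(y_m)$ starts $y_m$ before $q(s_m)<3$. So at least $m-2\ge1$ of $y_0,\dots,y_{m-1}$ follow it. With $X=u_m+m-1=a+L_m+m$, we get $V_1(y_m)\ge w_zX$. Since $V_1(y_m)\le\mathrm{OPT}$ and the witness is $1$,
$$d\ge X,\qquad \rho_m>\frac{X}{q(s_m)+1}. \tag{9}$$

Now $C=X+n-m>d+1$ implies $n\ge m+2$. From $C>\frac54(a+n)$ we get $L_m>n/4$. As $L_m=u_m-a-1<2$, it follows that $m\in\{3,4,5\}$.

Put $\kappa_m=4.8-3\cdot0.8^m$, so that $\kappa_3=3.264$, $\kappa_4=3.5712$ and $\kappa_5=3.81696$. By (4) and (5), $s_m\le q^{m-1}(a)+1$. Hence
$$q(s_m)+1\le\kappa_m+0.8^ma\le\kappa_m(a+4)/4. \tag{10}$$
The first inequality gives $L_m<\kappa_m-2<(m+3)/4$. Therefore $n=m+2$, $C=X+2$ and $X>m+(m+2)/4$.

Finally, (7), (9) and (10) give $d\ge4X/\kappa_m$. So
$$\frac Cd\le\frac{\kappa_m}4\Big(1+\frac2X\Big)<\frac{\kappa_m}4\cdot\frac{5m+10}{5m+2}.$$
For $m=3,4,5$, the right side is at most $1.2$, $1.218$ and $1.237$, respectively. This contradicts $C>\frac54d$ and completes the proof of Theorem 1. ∎

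## 5. Arbitrary lengths

### 5.1 The algorithm

Let $R(R-1)^2=1$ and $\alpha=R-1$. Then $0<\alpha<1$ and $\alpha R=1/\alpha$. Call an attempt of $x$ started at time $s$ *late* if $s+p_x>R(r_x+p_x)$.

> **Interruption rule.** Suppose $x$ has been running since time $s$. A job $y$ released at time $u\in(s,s+p_x)$ interrupts $x$ exactly when $w_y>w_x$, $s+p_x>Ru$, and either the attempt is late or
> $$w_y(p_x+p_y)\ge Rw_xp_x. \tag{11}$$

Every interruption satisfies $u+p_x>Ru$, that is, $u<p_x/\alpha$. If (11) holds, then
$$d_x\ge Rp_x\qquad\text{or}\qquad d_x\ge u+p_x, \tag{12}$$
according as $\sigma^*$ runs $x$ before or after $y$.

Let $Q_x(t)$ be the total length of the jobs that are completed both by the algorithm by time $t$ and by $\sigma^*$ by time $d_x$.

**Lemma 7.** If $x$ is interrupted at time $u$, then $u\le\alpha d_x+Q_x(u)$.

*Proof.* Write $p=p_x$. If the attempt is not late, then (12) holds. It gives $\alpha d_x\ge p/\alpha>u$ or $\alpha d_x>\alpha Ru>u$, and we are done.

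Otherwise, let $s$ be the start of the *first* late attempt of $x$, and put $Q=Q_x(s)\le Q_x(u)$. Suppose the lemma fails. Then $\alpha d_x+Q<p/\alpha=\alpha Rp$. Using $\alpha<1$ and $d_x\ge p+Q$, respectively, we obtain
$$d_x+Q<Rp,\qquad Q+Q/\alpha=RQ/\alpha<\alpha p. \tag{13}$$

Let $b\in[r_x,s]$ be smallest such that, throughout $[b,s)$, the machine runs successful attempts of jobs with higher priority than $x$. These jobs count towards $Q$. Together with lateness, this gives
$$b+Q\ge s>Rr_x+\alpha p. \tag{14}$$
From (13) and (14),
$$b>Rr_x,\qquad b>Q/\alpha,\qquad d_x<Rp,\qquad d_x<b+p. \tag{15}$$

The machine is busy while $x$ is pending, so an attempt of some job $g$ ends at $b$. There are three possibilities.

*The job $g$ has higher priority than $x$.* By the choice of $b$, it is interrupted at $b$. It completes by time $s$, so $b<p_g/\alpha\le Q/\alpha$. This contradicts (15).

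*The job $g$ is $x$.* This attempt was not late, so (12) holds with $u=b$. This contradicts (15).

*The job $g$ has lower priority than $x$.* Its attempt started at some time $s_g<r_x$, and $w_g<w_x$. The job $x$ did not interrupt it, although $s_g+p_g\ge b>Rr_x$. So this attempt is not late, and $w_x(p_g+p)<Rw_gp_g$. Each of the remaining subcases is impossible.

- If $\sigma^*$ runs $x$ before $g$, then, contrary to (15),
$$d_x\ge\frac{w_g}{w_x}(p+p_g)>\frac{(p+p_g)^2}{Rp_g}\ge\frac{4p}R>Rp.$$
- If $\sigma^*$ runs $g$ before $x$, and $g$ is interrupted at $b$, then $b<(s_g+p_g)/R\le r_g+p_g$. Hence $d_x\ge b+p$, contrary to (15).
- If $\sigma^*$ runs $g$ before $x$, and $g$ completes at $b$, then $g$ also counts towards $Q$. So $s\le s_g+Q$. From $s_g+p_g>Rs_g$ we get $s_g<p_g/\alpha\le Q/\alpha$. By (13), $s<\alpha p$, contrary to (14). ∎

**Proof of the upper bound in Theorem 2.** Fix a job $z$. Let $b$ be smallest such that $[b,C_z)$ is filled by successful attempts of jobs with priority at least that of $z$. Let $B$ be the set of these jobs, and let $P=C_z-b$ be their total length. The schedule $\sigma^*$ completes all of $B$ by $d_z$.

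If no attempt ends at $b$, then all jobs of $B$ are released at or after $b$, and $C_z\le d_z$.

Suppose a job $x$ with priority at least that of $z$ is interrupted at $b$. The jobs counted in $Q_x(b)$ are not in $B$, and $d_x\le d_z$. So $Q_x(b)+P\le d_z$. Lemma 7 gives
$$C_z=b+P\le\alpha d_x+Q_x(b)+P\le Rd_z.$$

Otherwise, an attempt of a lower-priority job $g$ ends at $b$. Let $s_g$ be its start, and let $h$ be the earliest-released job of $B$. Then $r_h>s_g$, $w_h>w_g$ and $d_z\ge r_h+P$. If $b\le Rr_h$, we are done.

If $b>Rr_h$, then $h$ did not interrupt $g$ although $s_g+p_g>Rr_h$. So the attempt is not late, and the failure of (11) gives $w_z\le w_h<Rw_g$.

- If $\sigma^*$ runs $g$ after all of $B$, then $\mathrm{OPT}\ge w_g(s_g+P+p_g)\ge w_gC_z$. Hence $w_zC_z\le R\cdot\mathrm{OPT}$.
- Otherwise $d_z\ge r_g+p_g+P$, and $C_z\le R(r_g+p_g)+P\le Rd_z$. ∎

### 5.2 The lower bound

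Let $\delta=1/n$ for an integer $n\ge2$. At time $0$, release a job $A$ of length $1$ and weight $1$. Call an attempt of $A$ *early* if it starts before time $1$. At each grid time $t=\delta,2\delta,\dots$, the adversary inspects the schedule on $[0,t)$ and acts as follows.

- If $t\le1$ and an attempt of $A$ started in $[t-\delta,t)$, it releases a *short job* of length $\delta^2$ and weight $\varphi$.
- At the first grid time $t\in[1,\varphi)$, if any, at which $A$ is unfinished and no early attempt was running immediately before $t$, it releases a *filler* of length $\varphi-t$ and weight $1$.

Let $s$ be the start of the successful attempt of $A$.

**Case $s<1$.** No filler is released. The last short job arrives at some time $t\in(s,s+\delta]$ and completes after $s+1$. So the algorithm pays at least $\varphi(s+1)$.

Running the short jobs on arrival and then $A$ costs $\max\{\varphi(t+\delta^2),\,t+\delta^2+1\}$. Since $t+\delta^2\le\varphi$, the second term is the maximum, and it is at most $s+1+2\delta$. The ratio is therefore at least $\varphi/(1+2\delta)$.

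**Case $s\ge1$.** The short jobs have total length at most $\delta$. Running $A$, then the short jobs, then the filler if there is one, costs at most $\varphi(1+\delta)$.

If a filler is released at time $t$, then $s\ge t-\delta$. Indeed, either $t=1$, or an early attempt was running immediately before $t-\delta$. Hence the later of $A$ and the filler completes no earlier than
$$(t-\delta)+1+(\varphi-t)=\varphi^2-\delta.$$
If no filler is released, an early attempt was running immediately before the last grid time below $\varphi$. Then $s\ge\varphi-\delta$, and the cost is again at least $\varphi^2-\delta$. The ratio is therefore at least $(\varphi^2-\delta)/(\varphi(1+\delta))$.

In both cases the bound on the ratio tends to $\varphi$ as $\delta\to0$. This completes the proof of Theorem 2. ∎
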